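\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\L{{\mathcal L}}
\def\db{\bar\partial}

\begin{document}

\title[Hidden symmetry of complete hyper-K\"ahler manifolds]{Hidden symmetry and adapted complex structures on complete hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete hyper-K\"ahler manifold with a circle action which fixes $\omega_I$ and rotates $\omega_J,\omega_K$. Assume that the moment map and some potential of $\omega_I$ are bounded below. We prove that $SU(2)$ acts isometrically on $M$, transitively on the sphere of complex structures. Its fixed set $N$ is a deformation retract of $M$, the adapted complex structure of $N$ exists on the whole of $TN$, and $M$ is determined by its connection and curvature along $N$. In particular, complete Feix--Kaledin metrics over K\"ahler manifolds with a potential bounded below always involve an entire Grauert tube. Moreover, a complete hyper-K\"ahler metric on $\R^{4n}$ with a rotating circle action and exhaustive moment map is determined by its curvature tensor at one point. Nothing is assumed about curvature, volume growth or asymptotics.
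\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g,I,J,K)$ be a connected hyper-K\"ahler manifold of dimension $4n$, with K\"ahler forms $\omega_I,\omega_J,\omega_K$ and $I$-holomorphic symplectic form $\Omega=\omega_J+i\omega_K$. A {\it rotating circle action} is a periodic flow of isometries, of any period, whose generator $X$ satisfies
$$\L_X\omega_I=0,\qquad \L_X\Omega=i\Omega .$$
A {\it moment map} for it is a function $\mu$ with $X=I\nabla\mu$. A much stronger symmetry is a {\it permuting action}, that is, an isometric action of $SU(2)$ which acts on the span of the three K\"ahler forms as the full rotation group.

B. Feix \cite{Fe01} and D. Kaledin \cite{Ka97} proved that every real-analytic K\"ahler metric on a complex manifold $F$ extends to a hyper-K\"ahler metric near the zero section of $T^*F$, for which multiplication in the fibers is a rotating circle action. The basic global question is when this metric is complete. For Hermitian symmetric spaces it was answered by O. Biquard and P. Gauduchon \cite{BiGa96}, after E. Calabi \cite{Ca79}. The metric is complete for compact type, and lives only on a proper subdomain of $T^*F$ for non-compact type. Obstructions in other cases are given in \cite{Fe01} and \cite{Ab21}.

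In these examples the {\it adapted complex structure} $J_{ad}$ of \cite{LeSz91} and \cite{GuSt91} makes an unexpected appearance. This was observed by A. Dancer and R. Sz\H oke \cite{DaSz97}. For non-compact type, L. Geatti and A. Iannuzzi \cite{GeIa17} realized the structure on the crown domain with $J=J_{ad}$, and computed potentials of $\omega_I$ and $\omega_J$. In another direction, R. Bielawski \cite{Bi03} took for $F$ a Grauert tube, i.e.\ a neighbourhood of a Riemannian manifold $N$ in $(TN,J_{ad})$. He found that the Feix--Kaledin metric of this very special K\"ahler manifold has a permuting action. The model is Kronheimer's complete metric on the cotangent bundle of a complex reductive group \cite{Kr88}.

We show that, when $\omega_I$ has a potential bounded below, completeness {\it forces} both the permuting action and a globally defined adapted complex structure. Locally there is no trace of either, since $F$ is an arbitrary real-analytic K\"ahler manifold. The classification theorems for complete hyper-K\"ahler manifolds closest to ours assume either dimension four and a prescribed behaviour at infinity (\cite{Kr89}, \cite{Mi11}), or a tri-Hamiltonian action of an $n$-dimensional abelian group (\cite{Bi99}). Here the dimension is arbitrary and the symmetry is a single circle.

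We use the following notation. Write $I_1,I_2,I_3$ for $I,J,K$ and, for $\xi\in\R^3$, put $I_\xi=\sum\xi_aI_a$ and $\omega_\xi=g(I_\xi\,\cdot,\cdot)$. The generators $V_\xi=\sum\xi_aV_a$ of a permuting action are labelled so that
$$\L_{V_\xi}\omega_\eta=-\omega_{\xi\times\eta}.$$
Thus $V_1$ generates a rotating circle action. A {\it potential} of a K\"ahler form $\omega$ is a global smooth function $\rho$ with $2i\partial\db\rho=\omega$. For a complete Riemannian manifold $N$, a complex structure on $TN$ is {\it adapted} if $s+it\mapsto t\gamma'(s)$ is holomorphic for every geodesic $\gamma$. If it exists on all of $TN$, then $TN$, with the K\"ahler form of potential $\frac12|v|^2$, is called the {\it entire Grauert tube} of $N$.

\bigskip\noindent
{\bf Theorem.} {\sl Let $M$ be a complete hyper-K\"ahler manifold with a rotating circle action which has a moment map bounded below.

\medskip\noindent
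{\bf (a)} The form $\omega_I$ has a potential bounded below if and only if $M$ has a permuting action such that
$$X=V_1+T,$$
where $T$ is a tri-holomorphic Killing field commuting with $SU(2)$.

\medskip\noindent
Assume that this is the case, and let $N$ be the fixed set of $SU(2)$.

\medskip\noindent
{\bf (b)} The set $N$ is a non-empty, connected, complete, totally geodesic submanifold. It is a deformation retract of $M$ and of $\{X=0\}$. Its adapted complex structure exists on all of $TN$, and $v\mapsto\exp(Iv)$ is a holomorphic isometry of the entire Grauert tube onto the submanifold $\{X=T=0\}$ of $(M,I)$.

\medskip\noindent
{\bf (c)} Let $M'\supset N'$ be a second such manifold. Suppose that the differential of an isometry $N\to N'$ extends to an isomorphism $TM|_N\to TM'|_{N'}$ preserving $g,I,J,K$, the Levi-Civita connection and the curvature tensor of the ambient manifolds. Then $M$ and $M'$ are tri-holomorphically isometric.

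\medskip\noindent
{\bf (d)} If $N$ is a point $o$, then $(M,I,\Omega)$ is the standard symplectic $\C^{2n}$, and $M$ is determined by its curvature tensor at $o$. The tensors which occur form a closed cone. Every sequence of non-flat manifolds of this kind has, after rescaling, a subsequence converging smoothly on compact sets to a non-flat one.}

\bigskip
There are two natural situations in which the theorem applies.

\bigskip\noindent
{\bf Corollary A.} {\sl Let $F$ be a connected K\"ahler manifold with a potential bounded below, whose Feix--Kaledin metric is defined and complete on $T^*F$. Then $F$ has an isometric Hamiltonian circle action, possibly trivial, whose fixed set is an entire Grauert tube and is homotopy equivalent to $F$. If $F$ has no non-trivial such action, then $F$ itself is an entire Grauert tube.}

\bigskip\noindent
{\bf Corollary B.} {\sl Let $M$ be a complete hyper-K\"ahler manifold with a rotating circle action whose moment map is proper and bounded below. If $\omega_I$ is exact, for instance if $b_2(M)=0$, then $M$ has a permuting action with exactly one fixed point, and {\rm (d)} applies. In particular, $M$ is flat as soon as its curvature vanishes at that point.}

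\bigskip
Hyper-K\"ahler curvature tensors form a real form of $S^4\C^{2n}$. So the manifolds of Corollary B are parametrized by a closed cone in a space of dimension $\binom{2n+3}{4}$, modulo $Sp(n)$. They include the Taub--NUT, Taubian--Calabi and Lee--Weinberg--Yi metrics (see \cite{GRG97}). We do not describe this cone explicitly, nor do we decide which entire tubes occur in (b). Compact bases $F$ are outside the scope of the theorem (Remark \ref{SHARP}).

The proof goes as follows. The moment map $\mu$ is a potential of $\omega_J$ and $\omega_K$ \cite{HKLR87}. If $\rho$ is an invariant potential of $\omega_I$, then the Hessian of $u_0=\rho-\mu$ has zero trace on every quaternionic line. Such a function starts a sequence $u_0,u_1,\dots$ with $\db u_{k+1}=\partial u_k\circ J$. This recursion is familiar in twistor theory (\cite{DuMa00}, \cite{Io19}), and locally it has no reason to stop. We solve it globally with quadratic growth, and prove a Liouville theorem which gives $u_3=0$. It follows that $\rho+2\,{\rm Re}\,u_2$ is a potential of both $\omega_I$ and $\omega_K$, so it is the moment map of a new Killing field. The case $u_0=0$ is A. Swann's construction of a permuting action from a hyper-K\"ahler potential \cite{Sw91}. Part (b) comes from the positivity of the moment maps of all the $V_\xi$. Part (c) uses the fact that the twistor space of a permuting action is governed by one holomorphic Hamiltonian, as in \cite{AtHi88} and \cite{Bi03}.

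Section \ref{PREL} contains conventions and elementary lemmas. The Liouville theorem is proved in Section \ref{LIOU} and the permuting action is constructed in Section \ref{ACTION}. Its moment maps are studied in Section \ref{MOMENT}, and the adapted complex structure is found in Section \ref{ADAPT}. Sections \ref{UNIQ} and \ref{POINT} deal with uniqueness and with the case of one fixed point. In Section \ref{PROOF} the pieces are put together.

\section{Preliminaries}\label{PREL}

From now on $M$ is complete and $r$ is the distance from a base point. Types of forms, $\partial$ and $\db$ refer to $I$. The letter $C$ denotes positive constants.

For a function $h$ put $d_ah=-dh\circ I_a=g(I_a\nabla h,\cdot)$. Then $h$ is a potential of $\omega_a$ if and only if $dd_ah=\omega_a$. By Cartan's formula,
\begin{equation}\label{CARTAN}
\L_{\nabla h}\omega_a=dd_ah,\qquad \L_{I_b\nabla h}\omega_a=\textstyle\sum_c\varepsilon_{abc}\,dd_ch .
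\end{equation}
The {\it quaternionic Hessian} of $h$ is the quadratic form
$$Qh(v)=\textstyle\sum_{a=0}^3\nabla^2h(I_av,I_av),\qquad I_0=Id .$$
One has $dd_ah(v,I_av)=\nabla^2h(v,v)+\nabla^2h(I_av,I_av)$. Hence a potential of any one of the $\omega_a$ satisfies $Qh=2g$, and in particular $\Delta h=2n$.

\begin{lem}\label{REC}
A complex function $u$ satisfies $Qu=0$ if and only if the $(0,1)$-form $\alpha=\partial u\circ J$ is $\db$-closed. Any smooth solution $u'$ of $\db u'=\alpha$ satisfies $Qu'=0$.
\end{lem}

\begin{proof}
Polarize $Qu$ and extend it complex-bilinearly. For $v,w$ of type $(0,1)$ one has $Iv=-iv$, $Kv=iJv$, $IJw=iJw$ and $KJw=iw$. Therefore
$$Qu(v,Jw)=2\nabla^2u(v,Jw)-2\nabla^2u(Jv,w)=2\,\db\alpha(v,w).$$
These values determine $Qu$, because it is $I$-invariant. By conjugation, $Qu'=0$ if and only if $\partial(\db u'\circ J)=0$. This holds, since $\db u'\circ J=-\partial u$.
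\end{proof}

By the Bianchi identity, $R(v,w,w,v)+R(Iv,w,w,Iv)=R(w,Iw,Iv,v)$. The right-hand side changes sign under $v\mapsto Jv$, because $R(w,Iw)$ commutes with $J$. Thus
\begin{equation}\label{CURV}
\textstyle\sum_{a=0}^3R(I_av,w,w,I_av)=0\qquad\hbox{for all }v,w .
\end{equation}
This gives a comparison theorem on each quaternionic line (cf.\ \cite{KLZ08}).

\begin{lem}\label{DIST}
For every $p\in M$ there is a smooth function $b\ge1+r^2$, defined near $p$, which at $p$ satisfies $b=1+r^2$, $|\nabla b|^2\le4b$ and $Qb=8g$.
\end{lem}

\begin{proof}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from the base point to $p$. Extend $v\in T_pM$ to a parallel field $v(t)$ along $\gamma$, and put $c_v(t)=\exp_{\gamma(t)}tv(t)$. Define $b(\exp_pv)=1+\int_0^1|c_v'|^2dt$. The variation formulas give $\nabla b(p)=2\gamma'(1)$ and
$$\nabla^2b(v,v)=2|v|^2-2\textstyle\int_0^1t^2R(v,\gamma',\gamma',v)\,dt .$$
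Now apply (\ref{CURV}).
\end{proof}

\begin{lem}\label{GRAD}
If $h\ge0$ and $Qh=2g$, then $|\nabla h|^2\le Ch$. In particular $\sqrt h$ is Lipschitz and $h\le C(1+r^2)$.
\end{lem}

\begin{proof}
The function $h+n(\ell^2-t^2)$ is positive and harmonic on the subset $|t|<\ell$ of the complete Ricci-flat manifold $M\times\R$. The Cheng--Yau estimate \cite{ChYa75} on balls of radius $\ell$ centered on $M\times\{0\}$ gives $|\nabla h|\le C(h+n\ell^2)/\ell$. Minimize over $\ell>0$.
\end{proof}

Let $X=I\nabla\mu$ generate a rotating circle action, with $\mu$ bounded below. We say that a function or form $\beta$ has {\it weight} $k$ if $\L_X\beta=ik\beta$. By (\ref{CARTAN}), $\mu$ is a potential of $\omega_2$ and $\omega_3$. Since $X$ is Killing, $\nabla^2\mu$ is $I$-invariant. Hence
\begin{equation}\label{HESS}
\nabla^2\mu(Iv,Iv)=\nabla^2\mu(v,v),\qquad \nabla^2\mu(v,v)+\nabla^2\mu(Jv,Jv)=|v|^2 .
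\end{equation}
The field $Y=\nabla\mu=-IX$ preserves $I$ and commutes with $X$. It has at most linear growth by Lemma \ref{GRAD}. So it generates a group $\phi_s$, $s\in\R$, of biholomorphisms.

\begin{lem}\label{NORM}
If $\rho$ is an $X$-invariant potential of $\omega_1$ which is bounded below, then $Y\rho$ is a moment map for $X$ and $Y\rho\ge0$.
\end{lem}

\begin{proof}
By invariance, $\iota_X\omega_1=-d(d_1\rho(X))=-d(Y\rho)$. So we may take $\mu=Y\rho$. Along $c(s)=\phi_{-s}(p)$ one has $\int_0^\infty|c'|^2ds\le\mu(p)-\inf\mu<\infty$. Hence the length of $c|_{[0,s]}$ is $o(\sqrt s)$, and $\rho(c(s))=o(s)$ by Lemma \ref{GRAD}. On the other hand $\frac d{ds}\rho(c(s))=-\mu(c(s))\ge-\mu(p)$. Thus $\mu(p)\ge0$.
\end{proof}

The next lemma supplies the potentials needed for the corollaries. The formula in (i) is the general form of the potential of $\omega_I$ computed in \cite{BiGa96} and \cite{GeIa17}.

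\begin{lem}\label{POT}
{\rm (i)} For $F$ as in Corollary A, the circle action on $T^*F$ has a moment map bounded below, and $\omega_1$ has a potential bounded below.

{\rm (ii)} For $M$ as in Corollary B, the field $X$ has exactly one zero, and $\omega_1$ has a potential bounded below.
\end{lem}

\begin{proof}
(i) The closed form $\iota_X\omega_1$ vanishes on the zero section, so there is a moment map $\mu$ vanishing there. The map $\phi_s$ is multiplication by $e^s$, hence $\mu\ge0$. The function $\rho_1=\int_{-\infty}^0\mu\circ\phi_s\,ds$ is smooth and non-negative. Let $\pi:T^*F\to F$ be the projection. By (\ref{CARTAN}),
$$dd_1\rho_1=\int_{-\infty}^0\frac d{ds}\,\phi_s^*\omega_1\,ds=\omega_1-\pi^*\omega_F .$$
Add to $\rho_1$ the pull-back of the potential of $\omega_F$.

(ii) Write $\omega_1=d\theta$ with $\theta$ invariant, and take $\mu=\theta(X)$. Every critical value of $\mu$ is $0$, so all critical points are minima. They form a compact complex submanifold with exact K\"ahler form, hence a finite set. Isolated zeros of a Killing field are non-degenerate. So their basins for the downward gradient flow are open, and by properness they cover $M$. Hence there is only one zero. As $s\to-\infty$, the holomorphic maps $\phi_s$ converge to it exponentially fast, with all derivatives, on compact sets. The integral in (i) is then a non-negative potential of $\omega_1$.
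\end{proof}

\section{The moment map and a Liouville theorem}\label{LIOU}

In this section $X=I\nabla\mu$ generates a rotating circle action and $\mu\ge0$. Both results follow from the maximum principle, applied only on the quaternionic line through $X$.

\begin{prop}\label{SHARPGRAD}
One has $|X|^2\le2\mu$.
\end{prop}

\begin{proof}
Adding an arbitrarily small constant, we may assume $\mu>0$. Put $w=|\nabla\mu|^2$ and $\lambda=w/\mu$. By Lemma \ref{GRAD}, $\Lambda=\sup\lambda$ is finite and $w\le C(1+r^2)$. Also $\Lambda>0$. For $\delta>0$ the function $\lambda(1+r^2)^{-\delta}$ attains its maximum at a point $p$, and $\lambda(p)\to\Lambda$ as $\delta\to0$.

Take $b$ as in Lemma \ref{DIST} and put $\beta=\delta\log b$, $e=\nabla\mu/|\nabla\mu|$. At $p$ one has $|\nabla\mu||\nabla\beta|\le C\delta$ and $w\,Q\beta(e)\le C\delta$. Since $\log w-\log\mu-\beta$ has a local maximum at $p$, we get $\nabla w=\lambda\nabla\mu+w\nabla\beta$ there, and
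$$Qw(e)\le2\lambda+2\lambda|\nabla\mu||\nabla\beta|+w|\nabla\beta|^2+w\,Q\beta(e)\le2\lambda+O(\delta).$$
The first relation gives $\nabla^2\mu(e,e)=\lambda/2+O(\delta)$. On the other hand, by the Ricci identity,
$$\tfrac12\nabla^2w(v,v)=|\nabla_v\nabla\mu|^2+(\nabla_{\nabla\mu}\nabla^2\mu)(v,v)+R(v,\nabla\mu,\nabla\mu,v).$$
Sum over $v=I_ae$, $0\le a\le3$. The second terms cancel because $Q\mu=2g$ is parallel, and the third terms cancel by (\ref{CURV}). Using (\ref{HESS}),
$$Qw(e)\ge2\textstyle\sum_a\nabla^2\mu(I_ae,I_ae)^2=\lambda^2+(2-\lambda)^2+O(\delta).$$
Letting $\delta\to0$ we obtain $(\Lambda-1)(\Lambda-2)\le0$.
\end{proof}

\begin{prop}\label{LIOUVILLE}
Let $u$ be a complex function of weight $-3$ with $Qu=0$ and $|u|\le C(1+r^2)$. Then $u=0$.
\end{prop}

\begin{proof}
By Young's inequality we can fix $B>0$ such that
\begin{equation}\label{YOUNG}
\tfrac{45}2\,yx^{1/4}<9x^{5/4}+\tfrac{11}4B\,y^{5/4}\qquad\hbox{for all }x>0,\ y\ge0 .
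\end{equation}
Suppose $u\ne0$. The quotient of $|u|$ by $(1+r^2)^{5/4}+B\mu^{5/4}$ tends to $0$ at infinity. So it attains a positive maximum at a point $p$, and we rescale $u$ so that the maximum is $1$. As $Xu=-3iu$, we have $X(p)\ne0$, and hence $\mu(p)>0$. With $b$ as in Lemma \ref{DIST}, the smooth function $G=b^{5/4}+B\mu^{5/4}$ satisfies $|u|\le G$ near $p$, with equality at $p$.

Let $e=X/|X|$, and write $u=|u|\exp(i\vartheta)$ near $p$. The real part of $\exp(-i\vartheta)Qu(e)=0$ and Proposition \ref{SHARPGRAD} give, at $p$,
$$Q|u|(e)=|u|\textstyle\sum_ad\vartheta(I_ae)^2\ge\dfrac{9|u|}{|X|^2}\ge\dfrac{9G}{2\mu}.$$
From $|\nabla b|^2\le4b$, $Qb=8g$, $|\nabla\mu|^2\le2\mu$ and $Q\mu=2g$ we get
$$Q|u|(e)\le QG(e)\le\tfrac{45}4b^{1/4}+\tfrac{25}8B\mu^{1/4}.$$
Thus $9b^{5/4}+9B\mu^{5/4}\le\frac{45}2\mu b^{1/4}+\frac{25}4B\mu^{5/4}$, which contradicts (\ref{YOUNG}).
\end{proof}

\section{A common potential for $\omega_I$ and $\omega_K$}\label{ACTION}

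In this section $\mu$ and a potential $\rho$ of $\omega_1$ are bounded below. Averaging over the circle and adding a constant, we may assume that $\rho$ is invariant and $\rho\ge1$. By Lemma \ref{NORM} we may take $\mu=Y\rho\ge0$. Lemma \ref{GRAD} gives $\mu\le|Y||\nabla\rho|\le C\sqrt{\mu\rho}$. Consequently
\begin{equation}\label{BOUNDS}
\mu\le C\rho,\qquad |Y|\le C\sqrt\rho,\qquad \rho\circ\phi_s\le\rho\quad\hbox{for }s\le0 .
\end{equation}

\begin{lem}\label{CHAIN}
There are smooth functions $u_0=\rho-\mu,\,u_1,\,u_2,\dots$ such that $u_k$ has weight $-k$ and
$$Qu_k=0,\qquad |u_k|\le C_k\,\rho,\qquad \db u_{k+1}=\partial u_k\circ J .$$
\end{lem}

\begin{proof}
The function $u_0$ is invariant, $Qu_0=0$ and $|u_0|\le C\rho$. Let $k\ge1$, suppose that $u_{k-1}$ has been constructed, and put $\alpha=\partial u_{k-1}\circ J$. This form is $\db$-closed by Lemma \ref{REC}. It has weight $-k$, because $\L_XJ=-K$ and $\beta\circ K=i\beta\circ J$ for every $(1,0)$-form $\beta$. Apply Lemma \ref{GRAD} to $\rho$, to $\rho+{\rm Re}\,u_{k-1}/C_{k-1}$ and to $\rho+{\rm Im}\,u_{k-1}/C_{k-1}$. This gives $|\alpha|\le C\sqrt\rho$. Define
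$$u_k=2\int_{-\infty}^0e^{ks}\,\alpha(Y)\circ\phi_s\,ds .$$
By (\ref{BOUNDS}) the integral converges locally uniformly and $|u_k|\le C_k\rho$.

The field $W=Y+iX$ is antiholomorphic of type $(0,1)$, and $\alpha(W)=2\alpha(Y)$. Since $\db\alpha=0$, Cartan's formula reads $\L_Y\alpha+k\alpha=\L_W\alpha=2\db(\alpha(Y))$. Integrating along the flow,
$$\alpha-e^{kt}\phi_t^*\alpha=\db\Big(2\int_t^0e^{ks}\alpha(Y)\circ\phi_s\,ds\Big),\qquad t<0 .$$
We claim that $\phi_t^*\alpha$ stays bounded in $L^2_{loc}$ as $t\to-\infty$. Indeed $|\phi_t^*\alpha|\le C\sqrt\rho\,|d\phi_t|$. As $\phi_t$ is holomorphic, $\phi_t^*\omega_1=dd_1(\rho\circ\phi_t)$, and taking traces gives $|d\phi_t|^2=2\Delta(\rho\circ\phi_t)$. Hence $\int\chi|d\phi_t|^2\le2\int\rho\,|\Delta\chi|$ for every test function $\chi\ge0$, which proves the claim.

It follows that $\db u_k=\alpha$ in the sense of distributions. So $u_k$ is smooth, and $Qu_k=0$ by Lemma \ref{REC}. It has weight $-k$, since $\phi_s$ commutes with the circle.
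\end{proof}

\begin{prop}\label{NEWPOT}
The function $\nu=\rho+2\,{\rm Re}\,u_2$ is a potential of $\omega_1$ and of $\omega_3$.
\end{prop}

\begin{proof}
By Lemma \ref{GRAD} and Proposition \ref{LIOUVILLE}, $u_3=0$. Hence $\partial u_2=0$, and $\nu$ is a potential of $\omega_1$.

Put $u_{-k}=(-1)^k\bar u_k$. Conjugating the recursion shows that $\db u_{k+1}=\partial u_k\circ J$ for all $-3\le k\le2$. Since $u_{\pm3}=0$, the sum $S=\sum_{k=-2}^2u_k$ satisfies $dS=\beta+\beta\circ J$, where $\beta=\partial S$. Now $\beta\circ K=i\beta\circ J$ and $\beta\circ J\circ K=i\beta$, so $dS\circ K=i\,dS$. Thus $S$ is $K$-holomorphic. Its real part is $u_0+2\,{\rm Re}\,u_2=\nu-\mu$. Therefore $dd_3\nu=dd_3\mu=\omega_3$.
\end{proof}

\begin{prop}\label{SU2}
There is a permuting action with $X=V_1+T$, where $T$ is a tri-holomorphic Killing field commuting with $SU(2)$.
\end{prop}

\begin{proof}
By (\ref{CARTAN}) and Proposition \ref{NEWPOT}, the field $X'=J\nabla\nu$ satisfies
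$$\L_{X'}\omega_1=\omega_3,\qquad\L_{X'}\omega_2=0,\qquad\L_{X'}\omega_3=-\omega_1 .$$
The metric is determined by the triple $(\omega_a)$ and does not change when the triple is rotated. So $X'$ is Killing, and it is complete because $M$ is.

Let $\mathcal G$ be the identity component of the Lie group of isometries preserving the span of the $\omega_a$. It contains the flows of $X$ and $X'$, so it maps onto $SO(3)$. By the Levi decomposition, it contains a compact subgroup with Lie algebra $\mathfrak{su}(2)$ which maps onto $SO(3)$. Maximal compact subgroups of $\mathcal G$ are conjugate, so each of them maps onto $SO(3)$. Choose one containing the given circle. Its Lie algebra is the direct sum of the kernel of the map to $\mathfrak{so}(3)$ and of a complementary ideal, isomorphic to $\mathfrak{su}(2)$. This ideal generates a permuting action. The two components of $X$ are $T$ and $V_1$.
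\end{proof}

\section{The moment maps of the permuting action}\label{MOMENT}

In this section and the next three we assume that $\mu$ is bounded below and that $X=V_1+T$ as in Proposition \ref{SU2}. We do not assume the existence of $\rho$. An element $\gamma\in SU(2)$ acts on $\R^3$ by $\gamma_*I_\xi=I_{\gamma\xi}\gamma_*$, and then $\gamma_*V_\xi=V_{\gamma\xi}$. We fix $j\in SU(2)$ with $je_1=-e_1$. From now on weights refer to $V_1$.

We first recall some standard identities (cf.\ \cite{HKLR87}, \cite{BGM93}). Define
$$\theta_1=\tfrac12(\iota_{V_3}\omega_2-\iota_{V_2}\omega_3),$$
define $\theta_2,\theta_3$ by cyclic permutation, and put
$$\theta_\xi=\textstyle\sum\xi_a\theta_a,\qquad m_\xi=\theta_\xi(V_\xi),\qquad f=m_1+m_2+m_3 .$$
Then $d\theta_\xi=\omega_\xi$ and $\gamma^*\theta_{\gamma\xi}=\theta_\xi$. The function $m_\xi$ is quadratic in $\xi$ and satisfies $m_{\gamma\xi}\circ\gamma=m_\xi$, so its trace $f$ is $SU(2)$-invariant. Since $\L_{V_\xi}\theta_\xi=0$,
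\begin{equation}\label{MM}
\iota_{V_\xi}\omega_\xi=-dm_\xi .
\end{equation}
Thus $V_a=I_a\nabla m_a$, and $m_a$ is a potential of $\omega_b$ for $b\ne a$. Substituting in the definition of $\theta_1$ gives
\begin{equation}\label{THETA}
\theta_1=\tfrac12d_1(m_2+m_3).
\end{equation}
Evaluating on $V_1$, and permuting the indices, we obtain
\begin{equation}\label{KEY}
g(\nabla m_a,\nabla f)=|V_a|^2+2m_a .
\end{equation}
Identity (\ref{MM}) is polynomial in $\xi$, so it holds for $\xi=e_2+ie_3$. With $H=m_{e_2+ie_3}$ and $A=V_2+IV_3$ it becomes
\begin{equation}\label{HAM}
\iota_A\Omega=-dH .
\end{equation}
So $H$ and $A$ are holomorphic. The function $H$ has weight $2$, and ${\rm Re}\,H=m_2-m_3$.

\begin{prop}\label{RETRACT}
One has $m_a\ge0$ and $|V_a|^2\le2m_a$. In particular $m_2$ is a non-negative potential of $\omega_1$. The fixed set of $SU(2)$ is $N=\{f=0\}$, the downward gradient flow of $f$ retracts $M$ onto $N$, and ${\rm dist}(\cdot,N)^2\le2f$.
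\end{prop}

\begin{proof}
The field $T$ preserves $\theta_1$, so $T=I\nabla\kappa$ with $\kappa=\theta_1(T)$. Up to a constant, $\mu=m_1+\kappa$. Then $\mu\circ j=m_1-\kappa$, and therefore
\begin{equation}\label{KAPPA}
|\kappa|\le m_1+C .
\end{equation}
So $m_1$ is bounded below, and by equivariance so are $m_2$ and $m_3$. Apply Lemma \ref{NORM} to $V_1$ and to the $V_1$-invariant potential $\frac12(f-m_1)$. By (\ref{KEY}), the non-negative moment map it provides is $m_1$. Proposition \ref{SHARPGRAD} gives $|V_1|^2\le2m_1$. The same holds for the other indices.

As $m_a=\theta_a(V_a)$, the zeros of $m_a$ and of $V_a$ coincide, so $N=\{f=0\}$. Summing (\ref{KEY}) over $a$ gives
\begin{equation}\label{LOJ}
2f\le|\nabla f|^2\le4f .
\end{equation}
Hence $f$ decays at least like $e^{-2s}$ along the downward flow, and the trajectory of $p$ has length at most $\sqrt{2f(p)}$. So the flow converges locally uniformly to a retraction onto $N$.
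\end{proof}

It follows that $N$ is a non-empty, connected, closed, totally geodesic submanifold. The function $f$ is invariant under $V_1$ and $T$. So its gradient flow also retracts onto $N$ the complex, totally geodesic submanifold
$$\T=\{V_1=0\}=\{m_1=0\}.$$
At $p\in\T$ the weights of $V_1$ on the $(1,0)$-cotangent space are the eigenvalues of $\nabla^2m_1$. They lie in $\frac12\mathbb Z$, because the flow of $V_1$ has period $4\pi$. They are non-negative, because $p$ is a minimum of $m_1$. By (\ref{HESS}) they are symmetric under $w\mapsto1-w$. Hence
\begin{equation}\label{WEIGHTS}
\hbox{all weights at points of $\T$ belong to }\{0,\tfrac12,1\}.
\end{equation}

\section{The adapted complex structure}\label{ADAPT}

Here we identify $\T$ with the entire Grauert tube of $N$.

\begin{lem}\label{EIKONAL}
The function $\tau=\frac12f|_\T$ is a potential of $\omega_1|_\T$ and satisfies $|\nabla\tau|^2=2\tau$. The field $T$ vanishes on $\T$, so that $\T=\{X=T=0\}$.
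\end{lem}

\begin{proof}
Since $H$ has weight $2$, (\ref{WEIGHTS}) shows that $H$ and $dH$ vanish at the points of $\T$. So do $m_1$ and $dm_1$. Thus on $\T$ we have $m_2=m_3=\tau$ and $\nabla m_2=\nabla m_3=\frac12\nabla f$. The last field is tangent to $\T$, so it equals $\nabla\tau$. Now (\ref{KEY}) with $a=2$ reads $2|\nabla\tau|^2=|\nabla\tau|^2+2\tau$.

By (\ref{THETA}), on $\T$ we have $\kappa=g(I\nabla\tau,I\nabla\kappa)=d\kappa(\nabla\tau)$. So along the complete flow of $\nabla\tau$ the function $\kappa$ is multiplied by $e^s$. By (\ref{KAPPA}) it is bounded on $\T$, hence zero. As $T$ commutes with $V_1$, it is tangent to $\T$. Therefore $T=I\nabla\kappa$ vanishes on $\T$.
\end{proof}

The equation $|\nabla\tau|^2=2\tau$ says that $\sqrt\tau$ solves the homogeneous complex Monge--Amp\`ere equation off $N$. For compact $N$ the next statement is then contained in \cite{LeSz91}. We include the argument, since $N$ need not be compact.

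\begin{prop}\label{TUBE}
The map $v\mapsto\exp(Iv)$ is a diffeomorphism $TN\to\T$. It pulls back $I$ to the adapted complex structure and $\tau$ to $\frac12|v|^2$.
\end{prop}

\begin{proof}
We work in $\T$. At a point of $N$ the Hessian $P$ of $\tau$ satisfies $P^2=P$, by Lemma \ref{EIKONAL}. Its kernel is the tangent space of $N$, by the distance bound in Proposition \ref{RETRACT}. As $\tau$ is a potential, $P(v,v)+P(Iv,Iv)=|v|^2$. So $I$ exchanges the kernel and the image of $P$, and the normal bundle of $N$ in $\T$ is $I\,TN$.

Off $N$ the function $u=\sqrt{2\tau}$ has a gradient $e$ of length one, so the integral curves of $e$ are geodesics. Followed backwards from $x$, such a curve reaches $N$ after time $u(x)$. Since $u$ is $1$-Lipschitz, it is a shortest path to $N$, and so it meets $N$ orthogonally. Let $\Theta(x)$ be the velocity at time $-1$ of the geodesic with initial velocity $\nabla\tau(x)=u(x)e$. Then $\Theta:\T\to I\,TN$ is smooth and $\exp\circ\,\Theta=Id$. Thus $\Theta$ is a closed embedding into a connected manifold of the same dimension, hence a diffeomorphism. Also $\tau=\frac12|\Theta|^2$.

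Put $E=\nabla\tau$. From $\L_E\omega_1=\omega_1$, $\iota_{IE}\omega_1=-d\tau$ and $E\tau=2\tau$ we get $[E,IE]=IE$. As $Eu=u$ and $(IE)u=0$, it follows that $[e,Ie]=0$. So for a unit vector $v\in TN$, the flows of $-Ie$ and $e$ define a holomorphic map $\Gamma(s+it)$ on the half-plane $t>0$, with
$$\Gamma(i)=\exp(Iv),\qquad\partial_t\Gamma=e=I\partial_s\Gamma,\qquad u\circ\Gamma=t .$$
We have $\Gamma(s+it)=\exp(t\,w(s))$ with $w(s)=\Theta(\Gamma(s+i))$, so $\Gamma$ is smooth up to $t=0$. The curve $\gamma(s)=\Gamma(s)$ lies in $N$, and the Cauchy--Riemann equation at $t=0$ gives $w=I\gamma'$. It also gives $\nabla_s\partial_s\Gamma=-\nabla_t\partial_t\Gamma=0$. Hence $\gamma$ is the geodesic with $\gamma'(0)=v$, and $s+it\mapsto\exp(tI\gamma'(s))$ is holomorphic for $t>0$. The case $t<0$ follows by reversing $\gamma$, and the case $t=0$ by continuity.
\end{proof}

\section{The twistor space and uniqueness}\label{UNIQ}

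Let $M$ and $M'$ be as in part (c) of the theorem, and let $\varrho$ denote the distance from $N$. All the data are real-analytic, because the metrics are Ricci-flat and the bundle isomorphism is parallel. Primes denote objects on $M'$.

\begin{lem}\label{PSI}
On a neighbourhood of $N$ there is a local biholomorphism $\psi$ to $M'$ which extends the isometry $N\to N'$, commutes with $j$ and with the flow of $V_1$, and satisfies $\psi^*\Omega'=\Omega$ and $\psi^*H'=H$.
\end{lem}

\begin{proof}
By (\ref{HESS}), (\ref{WEIGHTS}) and Proposition \ref{TUBE}, along $N$ the Hessian of $m_1$ is $0$ on $TN\oplus I\,TN$, is $1$ on $J\,TN\oplus K\,TN$, and is $\frac12$ on the orthogonal complement. The same holds for $m_2,m_3$ after permuting indices. So the given bundle isomorphism intertwines the endomorphisms $\nabla V_a=I_a\nabla^2m_a$, that is, it is $SU(2)$-equivariant. We use it, together with the normal exponential maps, to identify neighbourhoods of $N$ and $N'$ equivariantly.

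Under this identification, $g',I',J',K'$ differ from $g,I,J,K$ by $O(\varrho^3)$. Indeed, the differential of the normal exponential map at $v$ is given by Jacobi fields along $\exp(tv)$, with initial values determined by the connection along $N$. In a parallel frame $g,I,J,K$ are constant. In such a frame, the Jacobi equation shows that these fields are determined up to $O(|v|^3)$ by the curvature at the foot of $v$.

Near $p\in N$ choose $I$-holomorphic coordinates $(z,y)$ which linearize the flow of $V_1$. Here the $z_i$ have weight $0$ and the $y_i$ have weight $\frac12$ or $1$. Since $N$ is maximally totally real in $\T=\{y=0\}$, we can arrange that $N=\{y=0,\ z=\bar z\}$. A holomorphic function of weight $w$ is a polynomial in $y$ of degree at most $2w$, with coefficients holomorphic in $z$. Therefore
\begin{equation}\label{VANISH}
\hbox{a holomorphic function of weight $w$ which is $O(\varrho^{2w+1})$ vanishes.}
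\end{equation}

Let $h'=\Phi(z,y,\bar z,\bar y)$ be one of the analogous $I'$-holomorphic coordinates. As $\db h'=O(\varrho^3)$, the derivatives of $\Phi$ in $\bar z$ and $\bar y$ lie in the cube of the ideal $(\bar z-z,y,\bar y)$. Hence $h=\Phi(z,y,z,0)$ is $I$-holomorphic, has the weight of $h'$, and satisfies $h-h'=O(\varrho^4)$. The functions $h$ define a germ of $V_1$-equivariant biholomorphism $\psi=Id+O(\varrho^4)$ from $M$ to $M'$. By (\ref{VANISH}) it is the only such germ. So these germs patch together along $N$, and $j\psi j^{-1}=\psi$.

The coefficients of $\psi^*\Omega'-\Omega$ are holomorphic of weight at most $1$ and are $O(\varrho^3)$, so they vanish. The function $H$ is a linear combination of the functions $\omega_a(V_b,V_c)$, and $V_b=V_b'=O(\varrho)$. Hence $H'=O(\varrho^2)$ and $H'-H=O(\varrho^5)$, so that $\psi^*H'-H=O(\varrho^5)$. This function has weight $2$, and it vanishes by (\ref{VANISH}).
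\end{proof}

Recall that the twistor space is $Z=M\times S^2$, with complex structure $I_Z=I_\xi\oplus I_{S^2}$ at $(x,\xi)$. It carries the real structure $\sigma(x,\xi)=(x,-\xi)$, and an $\mathcal O(2)$-valued symplectic form along the fibers of $Z\to S^2$, which is $\Omega$ over $e_1$. By \cite[\S3(F)]{HKLR87}, every real holomorphic section near a twistor line $\{x\}\times S^2$ is a twistor line, and these data determine the hyper-K\"ahler structure on the space of lines.

\begin{prop}\label{UNIQUE}
The manifolds $M$ and $M'$ are tri-holomorphically isometric.
\end{prop}

\begin{proof}
The diagonal action of $SU(2)$ on $Z$ is holomorphic. Let $\widetilde V_a$ be its generators. Over $e_1$, one of the holomorphic fields $\widetilde V_2\pm I_Z\widetilde V_3$ is tangent to the fiber, and it restricts there to $V_2\pm IV_3$. Since $A=V_2+IV_3$ is holomorphic and $V_2$ is not, the sign is $+$. Thus
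\begin{equation}\label{VERT}
I_Z\widetilde V_3=A-\widetilde V_2\qquad\hbox{along }M\times\{e_1\}.
\end{equation}

Take an $SU(2)$-invariant neighbourhood $U$ of $N$ on which $\psi$ is defined, and define $\Psi:U\times S^2\to Z'$ by
$$\Psi(\gamma x,\gamma e_1)=(\gamma\psi(x),\gamma e_1),\qquad\gamma\in SU(2).$$
The map $\Psi$ is well defined, because $\psi$ commutes with the stabilizer of $e_1$. It commutes with $\sigma$, because $\psi$ commutes with $j$. By (\ref{HAM}) and Lemma \ref{PSI}, $\psi_*A=A'$. Along the fiber over $e_1$, the tangent space of $Z$ is spanned by $TM$, $\widetilde V_2$ and $\widetilde V_3$. So (\ref{VERT}) shows that $d\Psi$ is complex linear there. By equivariance $\Psi$ is holomorphic everywhere. For the same reason it preserves the twisted symplectic form.

Finally, $\Psi$ maps the twistor line of each point of $N$ to that of the corresponding point of $N'$. So it maps nearby lines to lines, and it induces a tri-holomorphic local isometry near $N$ which extends $N\to N'$. By Proposition \ref{RETRACT}, the preimage of $N$ in the universal cover of $M$ is the universal cover of $N$, and likewise for $M'$. Lift the local isometry to a connected neighbourhood of this preimage. The lift extends to an isometry of the universal covers, since these are complete and real-analytic \cite[Ch.~VI, \S6]{KoNo63}. By analytic continuation the extension is tri-holomorphic and intertwines the deck groups. Hence it descends.
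\end{proof}

\section{The case of a single fixed point}\label{POINT}

Assume that $N=\{o\}$, and take $o$ as base point. Then $\T=\{o\}$, so $0$ is not a weight at $o$, and by symmetry neither is $1$. Hence $\nabla^2m_a=\frac12g$ at $o$. After rescaling the metric we may assume
\begin{equation}\label{SCALE}
|R|\le1\quad\hbox{on the unit ball about }o .
\end{equation}
In this section $m=m_1$, and $\phi_s$ is the flow of $\nabla m$. All constants depend only on $n$ and on the indicated parameters.

\begin{lem}\label{COORD}
There is a biholomorphism $x:(M,I)\to\C^{2n}$, isometric at $o$, which takes $\Omega$ to the standard form and the flow of $V_1$ to multiplication by $e^{it/2}$. For every $L>0$,
$$\{r\le L\}\subset\{|x|\le C_L\},\qquad\{|x|\le L\}\subset\{r\le C_L\},$$
and $C_L^{-1}g_{eucl}\le g\le C_L\,g_{eucl}$ on $\{|x|\le L\}$. Moreover $m\ge C^{-1}\min(r,r^2)$.
\end{lem}

\begin{proof}
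By Proposition \ref{RETRACT}, $|V_a|\le\sqrt{2m_a}\le r$ and $r^2\le2f\le3r^2$. A Killing field satisfies $|\nabla^2V|\le C|R||V|$. So $\nabla^2m_a=\frac12g+O(r^2)$ on the unit ball. Integrating along minimizing geodesics, both $m_a$ and $|V_a|^2$ equal $\frac14r^2+O(r^4)$. Hence there is $\delta>0$, depending only on $n$, such that
\begin{equation}\label{NEAR}
m\ge f/4\quad\hbox{and}\quad|\nabla m|^2=m\,(1+O(m))\qquad\hbox{on }\{f\le\delta\}.
\end{equation}
By (\ref{KEY}) and (\ref{LOJ}), $m/\sqrt f$ does not decrease along the upward gradient flow of $f$. Thus $m\ge\frac14\sqrt{\delta f}$ on $\{f\ge\delta\}$, which gives the lower bound for $m$.

By (\ref{KEY}), along $\phi_s$ one has
\begin{equation}\label{SPEED}
2m\le\frac{df}{ds}\le4m\le4f .
\end{equation}
So the backward flow takes $\{f\le L\}$ into $\{f\le\delta\}$ within time $4\sqrt{L/\delta}$, and then converges to $o$. Choose holomorphic coordinates $x$ near $o$ which linearize $V_1$ and in which $g$ and $\Omega$ are standard at $o$. They satisfy $x\circ\phi_s=e^{s/2}x$, and this relation extends them to a biholomorphism onto $\C^{2n}$. The coefficients of $\Omega$ have weight $0$, so they are constant.

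One has $\frac14|x|^2=\lim_{s\to\infty}e^s\,m\circ\phi_{-s}$. By (\ref{SPEED}), $\int_{-\infty}^0m\circ\phi_s\,ds\le f/2$. Together with (\ref{NEAR}), this shows that $C^{-1}f\le|x|^2\le Cf$ on $\{f\le\delta\}$. The first inclusion follows from the bound on the flow time. For the second, suppose that $f(\phi_{-s}p)=\delta$ with $s\ge0$. Then $|x(p)|\ge C^{-1}e^{s/2}$, while $f(p)\le e^{4s}\delta$ by (\ref{SPEED}).

The coordinates are harmonic and are bounded by $C_L$ on $\{r\le L\}$. So the Cheng--Yau estimate gives $g_{eucl}\le C_L\,g$ on $\{|x|\le L\}$. Both metrics have the same volume form, a fixed multiple of $\Omega^n\wedge\bar\Omega^n$. This gives the opposite inequality.
\end{proof}

\begin{prop}\label{COMPACT}
Let $M_k$ be non-flat manifolds of dimension $4n$ as in this section, rescaled so that the maximum of $|R|$ on the closed unit ball about $o$ is $1$. Then a subsequence converges smoothly on compact sets to a manifold of the same kind, whose curvature at $o$ is non-zero.
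\end{prop}

\begin{proof}
By Lemma \ref{COORD} we may regard the metrics as Ricci-flat K\"ahler metrics on $\C^{2n}$, uniformly equivalent to $g_{eucl}$ on each ball. Such metrics have uniformly bounded derivatives of all orders on smaller balls, by the interior form of Calabi's estimates (see \cite{ShWe12}). So a subsequence converges smoothly on compact sets. The limit is hyper-K\"ahler with the standard $\Omega$, and it is complete by the first inclusion in Lemma \ref{COORD}.

Scalar multiplication is a rotating circle action for the limit. Its moment map is the limit of the functions $m$, so it is proper and non-negative. By Lemma \ref{POT}(ii) and Proposition \ref{SU2} the limit has a permuting action. By Proposition \ref{RETRACT} and Lemma \ref{EIKONAL}, its fixed set is the origin. The limit is not flat, by the normalization. So its curvature at the origin is non-zero, by Proposition \ref{UNIQUE} applied with $M'=\mathbb H^n$.
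\end{proof}

\section{Proof of the theorem}\label{PROOF}

\noindent
{\bf Proof of the Theorem.} (a) One implication is Proposition \ref{SU2}. The other is contained in Proposition \ref{RETRACT}.

(b) This follows from Proposition \ref{RETRACT}, Lemma \ref{EIKONAL} and Proposition \ref{TUBE}. Note that $\{X=0\}$ contains $N$ and is preserved by the gradient flow of the $X$-invariant function $f$.

(c) This is Proposition \ref{UNIQUE}.

(d) The first sentence follows from Lemma \ref{COORD} and (c), and the last from Proposition \ref{COMPACT}. The tensors which occur form an $Sp(n)$-invariant cone, since the metric can be rescaled. This cone contains $0$. Suppose that tensors $R_k$ in the cone converge to $R\ne0$. By Proposition \ref{COMPACT}, along a subsequence there are $c_k>0$ and $\gamma_k\in Sp(n)$ such that $c_k\gamma_kR_k$ converges to a non-zero element of the cone. Passing to a further subsequence, $\gamma_k$ converges and $c_k$ has a finite positive limit. So $R$ lies in the cone. \qed

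\bigskip\noindent
{\bf Proof of the Corollaries.} By Lemma \ref{POT} the theorem applies in both cases. In Corollary A we have $F=\{X=0\}$. The field $V_1$ commutes with $X$, so it generates an isometric circle action on $F$, with moment map $m_1|_F$ and fixed set $\T$. By (b), $\T$ is an entire Grauert tube, and both $\T$ and $F$ retract onto $N$. In Corollary B the non-empty set $N$ is contained in $\{X=0\}$, which is a point. \qed

\begin{remark}\label{SHARP}
None of the hypotheses can simply be dropped.

The crown domains of \cite{GeIa17} have a rotating circle action, and the moment map and a potential of $\omega_I$ are bounded below. They are not complete. For $SL_2(\R)$ the crown with the complex structure $J$ is a bidisc. With the complex structure $I$ it is the domain $\{|z|<1,\ |w|(1-|z|^2)<1\}$, which is not pseudoconvex. So there is no permuting action.

For $F$ a Hermitian symmetric space of compact type, $T^*F$ is complete and $\mu$ is proper. Here $\omega_I$ is not exact, so again there is no permuting action.

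The Atiyah--Hitchin manifold \cite{AtHi88} is complete and has a permuting action without fixed points. So (b) needs the lower bound on the moment map.
\end{remark}

\end{document}
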